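\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

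\title{Invariant subspaces with large intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rank criterion for several matrices to have invariant subspaces of
prescribed dimensions whose intersection has dimension at least $r$. It holds
for all matrices in all characteristics, and uses forms of degree
$\max(1,r-1)$ in the Pl\"ucker coordinates. We show that this degree cannot be
lowered. The case $r=1$ gives division-free determinantal formulas for the
triangulants of Bencze and Frenkel.
\end{abstract}

\maketitle

\section{Introduction}
Bencze and Frenkel~\cite{BF} proved that two $n\times n$ matrices have
invariant subspaces of dimensions $n-k$ and $k$ with a common nonzero vector
exactly when an irreducible polynomial $T_k$, their $k$-th triangulant,
vanishes. Over $\C$, Bencze~\cite{B} extended this to linearly dependent
invariant subspaces of several matrices, still with dimensions adding up to
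$n$. Both papers find the equation by removing extraneous factors from a
determinant. At the opposite extreme is the existence of a common invariant
subspace of given dimension. In dimension one, Shemesh~\cite{Sh} gave a rank
criterion. In higher dimensions, the criterion of~\cite{JP} assumes simple
eigenvalues, and that of~\cite{T} involves the nonlinear condition that an
eigenvector be decomposable.

Here we treat the whole range of dimensions. Given $W\le (K^n)^{\oplus m}$, we
ask whether matrices $A_1,\dots,A_m$ have invariant subspaces $V_1,\dots,V_m$ of
prescribed dimensions such that
\begin{equation}\label{cond}
\dim\bigl(W\cap(V_1\oplus\dots\oplus V_m)\bigr)\ge r.
\end{equation}
For the diagonal $W$, this says that $\dim\bigcap V_i\ge r$. For
$W=\{(v_i):\sum v_i=0\}$, it says that $\dim\sum V_i\le\sum\dim V_i-r$. Our main
result, Theorem~\ref{main}, answers the question by the rank of an explicit
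polynomial matrix. Elimination theory provides equations in principle. The point
here is that degree $\max(1,r-1)$ in the Pl\"ucker coordinates of each $V_i$
suffices, whatever the size, the number and the Jordan type of the matrices.
This degree is optimal for every $r$ (Theorem~\ref{sharp}). For intersections,
our matrix also determines the prime ideal of the variety in question
(Theorem~\ref{ideal}). In the cases studied in~\cite{BF,B}, the matrix is square
and its determinant has no extraneous factor.

The construction is modelled on Kalman's observability matrix, see~\cite{OS}.
A version on symmetric powers, giving necessary conditions for an eigenvector
to lie on a given variety, appears in~\cite{SSW}.

\subsection*{Notations and terminology}
The field $K$ is algebraically closed, of any characteristic, and $E=K^n$. We
fix integers $0<k_i<n$ $(i=1,\dots,m)$, a subspace $W\le E^{\oplus m}$, and an
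integer $1\le r\le\dim W$. We put
$$q=\dim W-r+1,\qquad
\Omega=\ext^{k_1}E\otimes\dots\otimes\ext^{k_m}E\subseteq\ext(E^{\oplus m}).$$
A \emph{Pl\"ucker tensor} is a product
$\omega_1\otimes\dots\otimes\omega_m\in\Omega$, where $\omega_i$ spans
$\ext^{k_i}V_i$ for a $k_i$-dimensional subspace $V_i\le E$.
Condition~\eqref{cond} means that the image of $W$ in $\bigoplus E/V_i$ has
dimension $<q$. Thus, it holds if and only if the Pl\"ucker tensor lies in
$$L_r=\{\xi\in\Omega:\ w\wedge\xi=0\text{ for all }w\in\ext^qW\}.$$

The ring of symmetric polynomials in $k$ variables is $\Sigma_k$. The symbols
$e_j$, $h_j$, $s_\la$ denote elementary, complete and Schur polynomials, and
$\delta$ is the Vandermonde determinant. The set of the $\binom nk$ partitions
with at most $k$ parts, all $\le n-k$, is $\mathcal B_k$.

\section{Nontrivial intersections}
This section, which is elementary, deals with $r=1$.

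\subsection*{Definition and main theorem}
For a linear transformation $A$, define commuting operators $e_j(A)$ on the
$k$-th exterior power by
$$\ext^k(I+tA)=\sum_jt^je_j(A).$$
Then $h(A)$ is defined for every $h\in\Sigma_k$. This action is known
from~\cite{LT,MWY,BF}. If $V$ is a $k$-dimensional invariant subspace, then
$h(A)$ multiplies $\ext^kV$ by the value of $h$ at the eigenvalues of $A|_V$.

\begin{Lemma}\label{span}
Let $R$ be a commutative ring and $A\in M_n(R)$. The $R$-algebra generated by
the operators $e_j(A)$ on $\ext^kR^n$ is spanned by the $s_\la(A)$,
$\la\in\mathcal B_k$. Its adjoint under the wedge pairing is the corresponding
algebra on $\ext^{n-k}R^n$.
\end{Lemma}

\begin{proof}
The adjoint of $\ext^{n-k}(I+tA)$ is
$$\det(I+tA)\,\ext^k(I+tA)^{-1}=\det(I+tA)\sum_j(-t)^jh_j(A).$$
By symmetry between $k$ and $n-k$, the second claim follows. This series is a
polynomial of degree $\le n-k$, so each $h_j(A)$ with $j>n-k$ is an $R$-linear
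combination of earlier ones. If $\la_1>n-k$, then $s_\la$ lies in the ideal of
these $h_j$, by the Jacobi--Trudi formula. Induction on the degree proves the
first claim.
\end{proof}

Hence the operators
\begin{equation}\label{ops}
s_{\la^1}(A_1)\otimes\dots\otimes s_{\la^m}(A_m)\qquad(\la^i\in\mathcal B_{k_i})
\end{equation}
span a commutative unital algebra $\cA$ acting on $\Omega$.

\begin{Def}
Fix a matrix $C$ with kernel $L_1$. The \emph{Kalman matrix}
$M=M(A_1,\dots,A_m)$ is formed by stacking the blocks $Ca$, where $a$ runs over
the operators~\eqref{ops}.
\end{Def}

\begin{Th}\label{one}
For $A_1,\dots,A_m\in M_n(K)$, the following are equivalent.
\begin{enumerate}
\item There are $A_i$-invariant subspaces $V_i$ with $\dim V_i=k_i$ and
$W\cap\bigoplus V_i\ne0$.
\item Some nonzero $(v_1,\dots,v_m)\in W$ has $\dim K[A_i]v_i\le k_i$ for all $i$.
\item $L_1$ contains a common eigenvector of $\cA$.
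\item The columns of $M$ are linearly dependent.
\end{enumerate}
\end{Th}

\begin{proof}
(2)$\implies$(1): An invariant subspace can be enlarged to one of any greater
dimension, by triangularizing on the quotient.

(1)$\implies$(3): Take the Pl\"ucker tensor.

(3)$\iff$(4): The kernel of $M$ is the largest $\cA$-invariant subspace of
$L_1$, and $\cA$ is commutative.

(3)$\implies$(2): Let $\xi$ be the eigenvector. Acting on the $i$-th factor,
$\ext^{k_i}(xI-A_i)$ multiplies $\xi$ by a monic polynomial $f_i(x)$ of degree
$k_i$. The same holds for any $\omega\in\ext^{k_i}E$ obtained from $\xi$ by
applying linear forms to the other factors. Let $v\in E$ be the contraction of
$\omega$ with covectors $u_2,\dots,u_{k_i}$, and let $v(x)\in E[x]$ be its
contraction with the covectors $u_j(xI-A_i)$. Then
$$f_i(x)v=(xI-A_i)v(x),$$
whence $f_i(A_i)v=0$. An exterior tensor lies in the exterior algebra of the
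span of these contractions. So $\xi\in\ext W'$, where
$W'=\bigoplus\ker f_i(A_i)$. As $\ext^{\dim W}W\wedge\xi=0$, we must have
$W\cap W'\ne0$. Any nonzero element of $W\cap W'$ satisfies~(2).
\end{proof}

\subsection*{Diagonalizable matrices}
For the rest of this section, let $\sum k_i=n$ and $W=\{(v_i):\sum v_i=0\}$.
Then $E^{\oplus m}/W=E$, so we can take for $C$ the wedge product
$\Omega\to\ext^nE=K$. Now $M$ is a square matrix of size $N=\prod N_i$, where
$N_i=\binom n{k_i}$, and $\det M$ is a polynomial with integer coefficients. We
write $P[S]$ for the columns of $P$ indexed by $S$. Signs denoted by $\pm$ do not
depend on the matrices.

\begin{Pro}\label{product}
If $A_i=P_i\diag(a_i)P_i^{-1}$ with $a_i\in K^n$, then
$$\det M=\pm\prod_{i=1}^m
\left(\frac{\delta(a_i)^{\binom{n-2}{k_i-1}}}{(\det P_i)^{\binom{n-1}{k_i-1}}}\right)^{N/N_i}
\prod_{|S_i|=k_i}\det\bigl(P_1[S_1],\dots,P_m[S_m]\bigr).$$
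\end{Pro}

\begin{proof}
The matrix $M\cdot\bigotimes\ext^{k_i}P_i$ is the Kronecker product of the
matrices $(s_\la(a_i|_S))_{\la,S}$, times the diagonal matrix of the
determinants in the last product. Each $s_\la(a|_S)$ is a $k\times k$ minor of
the Vandermonde matrix of $a$, divided by $\delta(a|_S)$. Now use
$\det\ext^kP=(\det P)^{\binom{n-1}{k-1}}$ and
$\prod_S\delta(a|_S)=\delta(a)^{\binom{n-2}{k-2}}$.
\end{proof}

\begin{Th}\label{irred}
The polynomial $\det M$ is irreducible over every field. For $m=2$ and
$(k_1,k_2)=(n-k,k)$, it equals $\pm T_k$.
\end{Th}

\begin{proof}
By Theorem~\ref{one}, its zero set is parametrized by choosing a hyperplane,
subspaces $V_i$ in it, and matrices preserving them. This set is irreducible, so
$\det M$ is a constant times a power of an irreducible polynomial. Fix vectors
$a_i$ with $\delta(a_i)\ne0$. By Proposition~\ref{product}, the pullback of
$\det M$ to $GL_n(K)^m$ is a unit times a nonempty product of distinct primes.
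So the exponent is~1.

For $A=P^{-1}\diag(a)P$ and $B=\diag(b)$, Proposition~\ref{product} gives
\begin{equation}\label{Tk}
\det M(A,B)=\pm\bigl(\delta(a)\delta(b)\bigr)^{\binom nk\binom{n-2}{k-1}}
\frac{\prod_{|S|=|T|=k}\det P[S|T]}{(\det P)^{\binom nk\binom{n-1}{k-1}}}.
\end{equation}
Up to sign, this is the value of $T_k(A,B)$ found in~\cite[Section 3]{BF}. Such
pairs and their conjugates are dense.
\end{proof}

Over $\C$, it follows that $\det M$ is a constant multiple of the polynomial
of~\cite{B}.

\subsection*{Characteristic coefficients}
It is asked in~\cite{BF} how to write $T_k$ in terms of characteristic
coefficients of words in $A$ and $B$. We record a compact answer for $k=1$, and
a far less economical one for all $k$. Let $z_1,\dots,z_n$ be indeterminates,
and put $g_S(x)=\prod_{i\notin S}(x+z_i)$.

\begin{Pro}
\textup{(a)} $T_1(A,B)=\pm\Pf\bigl(\tr A[X,Y]\bigr)_{X,Y}$, where $X$ and $Y$ run
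over the words $A^iB^j$ with $0\le i<n$ and $0<j<n$.

\textup{(b)} Up to sign, $\delta(z)^{2\binom nk\binom{n-2}{k-1}}T_k(A,B)$ is the
coefficient of $t^{\binom nk^2}$ in
$$\prod\det\Bigl(I-t^l\ext^k\bigl(g_{S_2}(A)g_{S_1}(B)\cdot
g_{S_3}(A)g_{S_2}(B)\cdots g_{S_1}(A)g_{S_l}(B)\bigr)\Bigr),$$
where $S_1\dots S_l$ runs over Lyndon words in the $k$-subsets of $\{1,\dots,n\}$.
\end{Pro}

\begin{proof}
(a) In the notation of~\eqref{Tk}, we have $PA^iB^j=(a_u^ip_{uv}b_v^j)$. So the
determinant of the $n^2$ vectors $A^iB^j$ $(0\le i,j<n)$ is $\pm T_1$. Now
conjugate so that $A=\diag(a)$. This determinant becomes $\pm\delta(a)$ times the
determinant of the off-diagonal parts of the words with $j>0$. The form
$\tr A[X,Y]=\sum(a_u-a_v)x_{uv}y_{vu}$ depends only on off-diagonal parts, and
has Pfaffian $\pm\delta(a)$ on them.

(b) Let $G(a)$ have $(S,T)$-entry $\prod_{u\in T}g_S(a_u)$. The dual Cauchy
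identity and the proof of Proposition~\ref{product} give
$\det G(a)=\pm(\delta(a)\delta(z))^{\binom{n-2}{k-1}}$. Let $M'$ have
$(S,T)$-block $\ext^k(g_T(A)g_S(B))$. Then $(I\otimes\ext^kP)M'$ is the product
of $G(b)\otimes I$, a monomial matrix with entries $\det P[S|T]$, and
$G(a)^\top\otimes I$. By~\eqref{Tk}, $\det M'$ is the stated multiple of $T_k$.
Amitsur's formula~\cite{A} says that $\det(I-t\sum X_i)=\prod\det(I-t^{|w|}w)$,
over Lyndon words $w$ in the $X_i$. Apply it to $M'$ as the sum of its blocks.
\end{proof}

Each $\det(I-t\ext^kX)$ is a universal integer polynomial in $t$ and the
characteristic coefficients of $X$. For the matrices $X$ in~(b), Amitsur's
formula expresses these through characteristic coefficients of words. Taking the
coefficient of the leading monomial in $z$ then gives $\pm T_k$, over $\Z$.

\section{Intersections of higher dimension}
We return to arbitrary $k_i$, $W$ and $r$.

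\subsection*{Kalman matrices of higher order}
For $d\ge1$, let $\Pi_d\le\Omega^{\otimes d}$ be spanned by the $d$-th powers of
all Pl\"ucker tensors. It is cut out by symmetry in the $d$ copies of each
$\ext^{k_i}E$, together with the linearized Pl\"ucker quadrics. Put
$$L_{r,d}=\Pi_d\cap\bigl(L_r\otimes\Omega^{\otimes(d-1)}\bigr).$$
This space does not depend on the matrices. We let $\cA$ act on
$\Omega^{\otimes d}$ through the first factor.

\begin{Def}
Fix a matrix $C$ with kernel $L_{r,d}$. The \emph{Kalman matrix of order $d$},
denoted $M_{r,d}$, is formed by stacking the blocks $Ca$, where $a$ runs over
the operators~\eqref{ops}.
\end{Def}

Thus $M_{1,1}=M$. We shall relate the cokernel of $M_{r,d}^\top$ to the
cohomology of a Koszul complex, in the manner of Kempf, Lascoux and
Weyman~\cite{W}. Koszul complexes are placed in degrees $\le0$, and $\HH$ denotes
hypercohomology.

\subsection*{Grassmannians}
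We write $\Delta_\nu$ and $\nabla_\nu$ for the Weyl module and the dual Weyl
(Schur) module of highest weight $\nu$, and $\Gamma^j=\Delta_{(j)}$ for divided
powers. A finite-dimensional representation of $GL_c$ is \emph{good} if it has a
filtration with factors $\nabla_\nu$. It is \emph{$e$-good} if moreover
$\nu_c\ge e$ for every factor. For example, exterior powers are $0$-good, their
duals are $(-1)$-good, and $\det^d$ is $d$-good. The following facts hold in all
characteristics.

\begin{enumerate}
\item[(F1)] Goodness is preserved by tensor products and by restriction to block
diagonal subgroups. A factor of maximal highest weight can be placed on top of
the filtration~\cite[II.4]{J}. In particular, the product of an $e$-good and an
$e'$-good module is $(e+e')$-good.

\item[(F2)] $\ext^j(U\otimes V)$ has a natural filtration with factors
$\Delta_\la U\otimes\nabla_{\la'}V$, where $|\la|=j$ and $\la'$ is the conjugate
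partition. The factors with $\la_1\ge q$ make up a term of this filtration,
contained in the ideal generated by the spaces $\ext^q(u\otimes V)$,
$u\in U$~\cite[III.2]{ABW}.

\item[(F3)] Every polynomial representation of degree $j$ of $GL(U)$ is a
quotient of a direct sum of products
$\Gamma^{j_1}U\otimes\Gamma^{j_2}U\otimes\cdots$ with
$\sum j_i=j$~\cite[\S2]{FS}.

\item[(F4)] An exact sequence $0\to U\to V\to Q\to0$ of bundles gives right
resolutions of $\Gamma^jU$ and $\ext^jU$, with $i$-th terms
$\Gamma^{j-i}V\otimes\ext^iQ$ and $\ext^{j-i}V\otimes\Sym^iQ$
respectively~\cite[V.1]{ABW}.

\item[(F5)] Let $0\to U\to V\to Q\to0$ be the tautological sequence on a
Grassmannian, with $U$ and $Q$ of ranks $p$ and $c$. If $\nu_c\ge0$, then
$H^0(\nabla_\nu Q)=\nabla_\nu V$ and the higher cohomology vanishes. If
$-p\le\nu_c<0$, then all cohomology of $\nabla_\nu Q$ vanishes.
\end{enumerate}
The first part of (F5) is Kempf's theorem~\cite[II.4]{J}. For the second,
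$\nabla_\nu Q$ is the derived direct image of a line bundle on the variety of
flags of quotients of ranks $1,\dots,c$. Forgetting the last quotient is a
$\PP^p$-bundle, and the line bundle has degree $\nu_c$ on its fibres.

\begin{Lemma}\label{grass}
In the setting of \textup{(F5)}, let $p\ge1$ and let $F$ be $(-1)$-good. Then
$H^i\bigl(\ext^j(U\otimes Q^*)\otimes F(Q)\bigr)=0$ for $i>j$.
\end{Lemma}

\begin{proof}
First we show that if $P$ is polynomial of degree $j$ and $G$ is $(-p)$-good, then
\begin{equation}\label{basic}
H^i\bigl(P(U)\otimes G(Q)\bigr)=0\qquad(i>j).
\end{equation}
If $P$ is a product of divided powers, then (F4) and (F1) give a right resolution
of length $j$ by $(-p)$-good bundles, and (F5) applies. The general case follows
from (F3) by descending induction on $i$.

By (F2), it remains to treat $\Delta_\la U\otimes\nabla_{\la'}(Q^*)\otimes F(Q)$,
where $\la=(\la_1,\dots,\la_p)$ has size $j$. Put $l=\la_p$. The module
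$\nabla_{\la'}(Q^*)$ is a quotient of $\bigotimes_i\ext^{\la_i}Q^*$. So every
weight of the good module $\nabla_{\la'}(Q^*)\otimes F(Q)$ has all entries
$\ge-p-1$, with equality at most $l$ times. Among dominant weights, this property
is inherited downwards in the dominance order. We prove, by induction on that
order, that $H^i(\Delta_\la U\otimes\nabla_\nu Q)=0$ for all such $\nu$ and all
$i>j$.

Let $b\le l$ entries of $\nu$ equal $-p-1$, and raise them by one to get $\mu$.
By (F1), $\ext^bQ^*\otimes\nabla_\mu Q$ maps onto $\nabla_\nu Q$, and the kernel
is good with smaller highest weights. So it suffices to treat
$\Delta_\la U\otimes\ext^bQ^*\otimes\nabla_\mu Q$. Apply (F4) to
$0\to Q^*\to V^*\to U^*\to0$. We get a right resolution whose $t$-th term,
$0\le t\le b$, is a sum of copies of
$$\Delta_\la U\otimes\Sym^t(U^*)\otimes\nabla_\mu Q.$$
Now $\Delta_\la U$ is a polynomial representation times $(\det U)^l$, and
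$t\le l$. Hence $\Delta_\la U\otimes\Sym^t(U^*)$ is polynomial of degree $j-t$.
By~\eqref{basic}, the $t$-th term has no cohomology above degree $j-t$, as
required.
\end{proof}

In the next two lemmas, $U$ is the tautological subbundle on $\Gr_rW$, so that
$W/U$ has rank $q-1$.

\begin{Lemma}\label{sub}
Let $|\la|=j>0$.

\textup{(a)} $H^i(\Delta_\la U)=0$ for $i\ge j$, and also for $i=j-1$ if $j\ne q$.

\textup{(b)} For $j\le q$, we have $H^i(\Delta_\la U)=0$ unless $\la=(q)$ and
$i=q-1$.
\end{Lemma}

\begin{proof}
Let $\Lambda=\ext(K^j\otimes W)$, and let $\mathfrak a$ be the ideal generated by
the spaces $\ext^q(u\otimes W)$, $u\in K^j$. By (F2) and (F5), the bundle
$\ext(K^j\otimes(W/U))$ has no higher cohomology, and its space of sections is
$\Lambda/\mathfrak a$. The modules $\Gamma^i(K^j\otimes W)\otimes\Lambda$ form
the standard free resolution of $K$ over $\Lambda$. So (F4) yields
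$$H^{j-i}\bigl(\Gamma^j(K^j\otimes U)\bigr)
=\operatorname{Tor}_i^\Lambda(K,\Lambda/\mathfrak a)_j.$$
Since $\mathfrak a$ is generated in degree $q$, this vanishes for $i\le0$, for
$i=1$ if $j\ne q$, and for $i\ge2$ if $j=q$. Every product of divided powers of
total degree $j$ is a summand of $\Gamma^j(K^j\otimes U)$. This proves (b) for
$\la=(q)$. With (F3) and descending induction, it also proves~(a).

Apply (F5) to the quotient $U^*$ of $W^*$. It shows that $\nabla_\mu U$ has no
cohomology if $\mu$ is a partition with $0<\mu_1<q$. By induction on the dominance
order, the same holds for the simple modules with these highest weights, and
hence for $\Delta_\mu U$. This completes~(b).
\end{proof}

\begin{Lemma}\label{division}
Let $\phi:W\otimes\cO_Y\to Q$ be a map of vector bundles on a variety $Y$, and let
$\cL$ be a line bundle. Suppose that $\nabla_{\la'}(Q^*)\otimes\cL$ has no higher
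cohomology whenever $\la$ has at most $r$ parts. Let $\cK$ be the Koszul complex
of the section $\phi|_U$ of $\Hom(U,Q)$ on $\Gr_rW\times Y$. Then
$\HH^0(\cK\otimes\cL)$ maps $H^0(\cO_Y)$-linearly onto the cokernel of
\begin{equation}\label{minors}
\ext^q\phi:\ \ext^qW\otimes H^0\bigl(\ext^qQ^*\otimes\cL\bigr)\to H^0(\cL).
\end{equation}
\end{Lemma}

\begin{proof}
The terms of $\cK$ are $\cK_j=\ext^j(U\otimes Q^*)$. By (F2), the K\"unneth
formula and Lemma~\ref{sub}(a), the group $H^i(\cK_j\otimes\cL)$ vanishes for
$i-j\ge-1$, except when $(i,j)$ is $(0,0)$ or $(q-1,q)$. Therefore
$\HH^0(\cK\otimes\cL)$ is the cokernel of the differential from the second of
these positions to the first in the hypercohomology spectral sequence.

By Lemma~\ref{sub}(b), the derived direct image of $\cK_q\to\dots\to\cK_0$ on $Y$
is a two-term complex
$$\theta:H^{q-1}(\Gamma^qU)\otimes\ext^qQ^*\to\cO_Y,$$
and $\theta$ induces our differential. The construction of $\theta$ commutes with
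base change. So each element of $H^{q-1}(\Gamma^qU)$ acts through a
$GL_c$-equivariant polynomial map $\Hom(W,K^c)\to\ext^qK^c$, where $c$ is the rank
of $Q$. By equivariance, the first coordinate of such a map is an alternating
multilinear function of the first $q$ rows of $\phi$, and it determines the other
coordinates. Thus the map is $\phi\mapsto(\ext^q\phi)(w)$ for some $w\in\ext^qW$.
The image of the differential therefore lies in that of~\eqref{minors}.
\end{proof}

\subsection*{Quot schemes}
Fix $0<c<n$. Consider pairs $\phi:E\to K^c$, $X\in M_c(K)$ such that
$K[X]\phi(E)=K^c$. Their quotient by the free action of $GL_c$ is the smooth
variety $\Quot(E)$ of $c$-dimensional quotient modules of $E[x]$. It carries a
tautological bundle $Q$, and we write $\cO(d)=(\det Q)^d$. The characteristic
polynomial of $X$ defines a proper map to $\operatorname{Spec}\Sigma_c$. The idea
of computing cohomology on Quot schemes from Grassmannians by Koszul complexes is
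used in~\cite{MOS}.

\begin{Lemma}\label{quot}
Let $e\in\{0,1,2\}$ and let $F$ be $(e-1)$-good. Then, on $\Quot(E)$,
$$H^i\bigl(\ext^j(E\otimes Q^*)\otimes F(Q)\bigr)=0\qquad\text{for }i>\max(0,j-e).$$
\end{Lemma}

\begin{proof}
The bundle $\ext^j(E\otimes Q^*)$ is the direct sum of all products
$\ext^{b_1}Q^*\otimes\dots\otimes\ext^{b_n}Q^*$ with $\sum b_i=j$. Absorbing into
$F$ the $e$ factors with the largest $b_i$, we reduce to $e=0$.

Let $f$ be monic of degree $c$, and let $A'$ be multiplication by $x$ on
$E'=E[x]/fE[x]$. On $\Quot(E')$, let $\mathcal C$ be the Koszul complex of the
section $X\phi'-\phi'A'$ of $\Hom(E',Q)$. We compute its hypercohomology in two
ways.

All zeros of the section lie in the open set where $\phi'$ is onto. This set is
the total space of $\End(Q)$ over the Grassmannian of $c$-dimensional quotients
of $E'$. The restriction of the section to $U=\ker\phi'$ does not involve $X$, so
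it defines a subcomplex $\ext^\bullet(U\otimes Q^*)$ of the direct image of
$\mathcal C$. The inclusion is a quasi-isomorphism, because locally the other
$c^2$ equations are affine coordinates on the fibres. By Lemma~\ref{grass},
$\HH^i(\mathcal C\otimes F(Q))=0$ for $i>0$.

Next, write $\phi'=(\phi_0,\dots,\phi_{c-1})$ according to $E'=\bigoplus x^tE$.
The equations $X\phi_t=\phi_{t+1}$ $(t<c-1)$ cut out $\Quot(E)$ transversally,
and the remaining one becomes $f(X)\phi=0$. So the Koszul complex $\mathcal C_f$
of $f(X)\phi$ on $\Quot(E)$ also has $\HH^i(\mathcal C_f\otimes F(Q))=0$ for $i>0$.

Write $f(x)-\det(xI-X)=\sum_{t<c}g_tx^t$. The $g_t$ generate the maximal ideal
$\mathfrak m$ of $\Sigma_c$ corresponding to $f$. Our vanishing persists after
tensoring with their Koszul complex $\mathcal D$. By Cayley--Hamilton,
$f(X)\phi=\sum g_tX^t\phi$. So a triangular automorphism of
$\cO^c\oplus\Hom(E,Q)$ takes the section $(g,f(X)\phi)$ to $(g,0)$, whence
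$$\mathcal D\otimes\mathcal C_f\cong\bigoplus_j\mathcal D\otimes\ext^j(E\otimes Q^*)[j].$$
For $\mathcal F=\ext^j(E\otimes Q^*)\otimes F(Q)$, we conclude that
$\HH^i(\mathcal D\otimes\mathcal F)=0$ for $i>j$.

Let $H=H^i(\mathcal F)$ be the highest nonzero cohomology group. Then
$\HH^i(\mathcal D\otimes\mathcal F)=H/\mathfrak mH$. As $H$ is finitely generated
over $\Sigma_c$, this is nonzero for some $f$. Hence $i\le j$.
\end{proof}

Extend $\phi$ to $E[x]$ by $\phi(xv)=X\phi(v)$. For $v_1,\dots,v_c\in E[x]$, the
\emph{bracket} $[v_1,\dots,v_c]=\det(\phi v_1,\dots,\phi v_c)$ is a section of
$\cO(1)$. Leaving the first $b$ columns free gives a \emph{partial bracket},
which is a section of $\ext^bQ^*(1)$.

\begin{Lemma}\label{generators}
For $d\ge1$ and $0\le b\le c$, the $\Sigma_c$-module $H^0(\ext^bQ^*(d))$ is
generated by products of a partial bracket and $d-1$ brackets.
\end{Lemma}

\begin{proof}
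A pair $(\phi,X)$ is excluded from $\Quot(E)$ only if an eigen-covector of $X$
annihilates $\phi$. These pairs have codimension at least $n\ge2$, so sections
are equivariant polynomial maps on all pairs. Evaluate a section on the columns
of $\psi:K^b\to Q=K^c$. We get a semi-invariant of weight
$\det_Q^d\det_{K^b}^{-1}$ of the quiver with a loop $X$ at $Q$, an arrow $\psi$,
and $n$ arrows $K\to Q$ given by $\phi$. (For $b=0$, omit $\psi$.)

We use the theorem of Domokos and Zubkov~\cite{DZ}: for any quiver, over an
infinite field, the semi-invariants are spanned by determinants of block matrices
whose block rows and columns are labelled by vertices, and whose blocks are
linear combinations of the appropriate arrows and identity maps.

Take a nonzero determinant of our weight. Block rows labelled by $K$ or $K^b$
contain only scalar blocks, and can be eliminated by constant column operations.
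There remain $u+d$ block rows labelled $Q$, for some $u$. The block columns are
$u$ labelled $Q$, one labelled $K^b$, and some labelled $K$. Row operations over
$K[x]$ make the first $u+1$ block columns upper triangular. By Laplace expansion,
the determinant is a $\Sigma_c$-linear combination of products of $d-1$ brackets
and a factor $\det(h(X)\psi,\phi v_{b+1},\dots,\phi v_c)$ with $h\in K[x]$. This
factor is the coefficient of $t^b$ in
$$\det(I+th(X))\det\bigl(\psi,\phi((1+th)^{-1}v_{b+1}),\dots,\phi((1+th)^{-1}v_c)\bigr),$$
so it is a $\Sigma_c$-linear combination of partial brackets.
\end{proof}

For a vector space $V$, call an element of $(\ext^cV)^{\otimes d}$ a
\emph{Pl\"ucker relation} if every linear map $V\to K^c$ sends it to zero. This
includes the difference of a tensor and any permutation of its $d$ factors. Let
$\Sigma_c$ act on the first factor of $(\ext^cE[x])^{\otimes d}$ by means of the
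operator $x$. Multiplying brackets then gives a $\Sigma_c$-linear map
$$\rho:(\ext^cE[x])^{\otimes d}\to H^0(\cO(d)),$$
which is onto by Lemma~\ref{generators}. All tensors here are over $K$. Related
equations for affine Grassmannians are studied in~\cite{MWY}.

\begin{Lemma}\label{relations}
The kernel of $\rho$ is the $\Sigma_c$-module $\mathcal I$ generated by the
Pl\"ucker relations.
\end{Lemma}

\begin{proof}
Clearly $\mathcal I\subseteq\ker\rho$. Extend a basis $\ep_0,\dots,\ep_{n-1}$ of
$E$ to $E[x,x^{-1}]$ by $\ep_{i+n}=x\ep_i$. A \emph{column} is a strictly
increasing $\alpha\in\Z^c$. It has \emph{weight} $\sum j\alpha_j$, and
$\ep_\alpha=\ep_{\alpha_1}\wedge\dots\wedge\ep_{\alpha_c}$. Columns are compared
entrywise. The classical straightening law~\cite[\S4]{BV} gives a Pl\"ucker
relation
\begin{equation}\label{straight}
\ep_\beta\otimes\ep_\alpha-\ep_{\min(\alpha,\beta)}\otimes\ep_{\max(\alpha,\beta)}
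-\sum\kappa_{\beta'\alpha'}\,\ep_{\beta'}\otimes\ep_{\alpha'},
\end{equation}
where each pair $\beta'\le\alpha'$ has the same entries as the pair
$\beta,\alpha$, satisfies $\alpha'\ge\alpha$, and has smaller total weight. For
the last point, give weight $ji$ to the $(j,i)$-entry of a generic matrix. The
diagonal of a minor is then its unique heaviest term, and distinct standard
products have distinct heaviest terms.

Let $\alpha,\beta\ge0$, and write down~\eqref{straight} for $\beta-n$ and
$\alpha$. In every term, all negative indices are in the first factor. Replace
$\ep_i$ by $(1+tx)^{-1}\ep_{i+n}$ for $i<0$, and apply $\ext^c(1+tx)$ to the first
factor. We get a polynomial in $t$ with coefficients in $\mathcal I$. Its top
coefficient is the relation we started from, with all indices of the first
factors raised by $n$.

Thus, modulo $\mathcal I$ and products of smaller weight, we may replace any two
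columns $\beta,\alpha$ of a product by
$$\min(\alpha,\beta),\ \max(\alpha,\beta)\qquad\text{or by}\qquad
\min(\alpha+n,\beta),\ \max(\alpha,\beta-n).$$
Both moves preserve the weight. The first preserves the sum of the squares of
the entries, and can be used to sort the columns. The second decreases that sum
unless $\beta\le\alpha+n$. By induction, the quotient by $\mathcal I$ is spanned
by the products with
$$\alpha^1\le\dots\le\alpha^d\le\alpha^1+n.$$

It remains to show that their images are independent. Put
$X=\diag(x_1,\dots,x_c)$ and $\phi\ep_i=(y_{ji})_j$ for $0\le i<n$. Give $x_j$
weight $jn$ and $y_{ji}$ weight $ji$. The heaviest term of a product of brackets
is again the product of the diagonals. For each $j$, it records the sum of
$\alpha_j^1,\dots,\alpha_j^d$ and the multiset of their residues mod $n$. These
numbers are $d$ consecutive terms of the nondecreasing sequence that lists each
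integer as often as its residue occurs in the multiset. So they are determined
by their sum. The heaviest terms are therefore distinct.
\end{proof}

\subsection*{Invariant subspaces}
Let $Y_k$ be the variety of pairs $(A,V)$ with $\dim V=k$ and $AV\subseteq V$. It
is a vector bundle over $\Gr_kE$. Put $c=n-k$ and $Q=E/V$, and let $R$ be the
polynomial ring in the entries of $A$. The ring $\Sigma_c$ acts on sections over
$Y_k$ through the characteristic coefficients of $A$ on $Q$. It acts on
$R\otimes(\ext^cE)^{\otimes d}$ through the operators $h(A)$ on the first
exterior power.

\begin{Pro}\label{Y}
Let $0<k<n$ and $d\ge1$.

\textup{(a)} If $F$ is $(-1)$-good, then $F(Q)$ has no higher cohomology on $Y_k$.

\textup{(b)} $H^0(Y_k,\ext^bQ^*(d))$ is generated over $R\otimes\Sigma_c$ by the
image of $\ext^{c-b}E\otimes(\ext^cE)^{\otimes(d-1)}$.

\textup{(c)} $H^0(Y_k,\cO(d))$ is the quotient of $R\otimes(\ext^cE)^{\otimes d}$
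by the $R\otimes\Sigma_c$-module $\mathcal J$ generated by the Pl\"ucker relations.
\end{Pro}

\begin{proof}
In $M_n(K)\times\Quot(E)$, the variety $Y_k$ is cut out by $X\phi=\phi A$. At a
solution, $\phi$ is onto, so the derivative with respect to $A$ is onto. Hence
the bundles $\ext^j(E\otimes Q^*)$ form a Koszul resolution of $\cO_{Y_k}$.

Lemma~\ref{quot} with $e=0$ gives (a). With $e=1$, it shows that sections of
$\ext^bQ^*(d)$ extend to $M_n(K)\times\Quot(E)$. As $\phi(xv)=\phi(Av)$ on $Y_k$,
Lemma~\ref{generators} gives (b), and also surjectivity in (c).

With $e=2$, it shows that $H^0(Y_k,\cO(d))$ is the cokernel of
$$R\otimes E\otimes H^0(\Quot(E),Q^*(d))\to R\otimes H^0(\Quot(E),\cO(d)).$$
By Lemmas~\ref{generators} and~\ref{relations}, this is the quotient of
$R\otimes(\ext^cE[x])^{\otimes d}$ by the $R\otimes\Sigma_c$-module generated by
Pl\"ucker relations and by tensors containing a vector $(x-A)v$, $v\in E$, in the
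first factor. The substitution $x\mapsto A$ is $R\otimes\Sigma_c$-linear, sends
these generators into $\mathcal J$, and is the identity on
$R\otimes(\ext^cE)^{\otimes d}$. So the kernel in (c) lies in $\mathcal J$. The
reverse inclusion is clear.
\end{proof}

\subsection*{The rank criterion}
We can now prove the main result.

\begin{Th}\label{main}
Let $d\ge\max(1,r-1)$. For $A_1,\dots,A_m\in M_n(K)$, the following are
equivalent.
\begin{enumerate}
\item There are $A_i$-invariant subspaces $V_i$ with $\dim V_i=k_i$ and
$\dim(W\cap\bigoplus V_i)\ge r$.
\item $W$ has an $r$-dimensional subspace whose projections $U_i\le E$ satisfy
$\dim K[A_i]U_i\le k_i$ for all $i$.
\item $L_{r,d}$ contains a common eigenvector of $\cA$.
\item The columns of $M_{r,d}$ are linearly dependent.
\end{enumerate}
\end{Th}

\begin{proof}
The implications (2)$\iff$(1)$\implies$(3)$\iff$(4) are proved as in
Theorem~\ref{one}, using the $d$-th power of the Pl\"ucker tensor.

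(4)$\implies$(1): Let $R$ now be the polynomial ring in the entries of all the
$A_i$, and let $\mathcal M$ be the cokernel of $M_{r,d}^\top$ over $R$. Put
$c_i=n-k_i$ and identify $\Omega^*$ with $\bigotimes\ext^{c_i}E$. By
Lemma~\ref{span}, $\mathcal M$ is the quotient of $R\otimes(\Omega^*)^{\otimes d}$
by the module generated over $R'=R\otimes\bigotimes\Sigma_{c_i}$ by
$$L_{r,d}^\bot=\Pi_d^\bot+L_r^\bot\otimes(\Omega^*)^{\otimes(d-1)}.$$

We apply Lemma~\ref{division} to
$$Y=\prod Y_{k_i},\qquad Q=\bigoplus E/V_i,\qquad\cL=\bigotimes\det(E/V_i)^d,$$
and the natural map $W\to Q$. If $\la$ has at most $r$ parts, then
$\nabla_{\la'}(Q^*)\otimes\cL$ is filtered by outer products of $(d-r)$-good
bundles, by (F1). Since $d-r\ge-1$, Proposition~\ref{Y}(a) and the K\"unneth
formula verify the hypothesis of the Lemma.

By Proposition~\ref{Y}(c), $H^0(\cL)$ is the quotient of
$R\otimes(\Omega^*)^{\otimes d}$ by $R'\Pi_d^\bot$. By Proposition~\ref{Y}(b), the
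image of~\eqref{minors} is generated over $R'$ by products whose first factor is
a linear form
$$\xi\mapsto\alpha\wedge w\wedge\xi\qquad
\Bigl(w\in\ext^qW,\ \alpha\in\bigotimes\ext^{c_i-b_i}E,\ \sum b_i=q\Bigr).$$
These forms belong to $L_r^\bot$. We obtain a surjection of $R$-modules
\begin{equation}\label{onto}
\HH^0(\cK\otimes\cL)\to\mathcal M.
\end{equation}

The complex $\cK$ is exact outside the locus $Z\subseteq\Gr_rW\times Y$ where
$U\subseteq\bigoplus V_i$. This locus is proper over $M_n(K)^m$, and its image is
the set of tuples satisfying~(1). At any other tuple, the localization of
$\HH^0(\cK\otimes\cL)$ vanishes, and so does that of $\mathcal M$. There
$M_{r,d}^\top$ is onto, so (4) fails.
\end{proof}

For the diagonal $W$ and $k_1=\dots=k_m=r$, this is a rank criterion for a common
$r$-dimensional invariant subspace of arbitrary matrices. For intersections in
general, the proof gives more than set-theoretic equations.

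\begin{Th}\label{ideal}
Let $W$ be the diagonal, $r\le\min k_i$, and $d\ge\max(1,r-1)$. The tuples having
invariant subspaces $V_i$ of dimensions $k_i$ with $\dim\bigcap V_i\ge r$ form an
irreducible variety. A polynomial $h$ vanishes on it if and only if
$hI=PM_{r,d}$ for some polynomial matrix $P$.
\end{Th}

\begin{proof}
The section defining $Z$ is transversal, since the restriction maps
$\Hom(V_i,E/V_i)\to\Hom(U,E/V_i)$ are onto. Moreover, $Z$ is a vector bundle over
a tower of Grassmannian bundles. So $Z$ is smooth and irreducible, and
$\HH^0(\cK\otimes\cL)=H^0(Z,\cL)$. If $h$ vanishes on the image of $Z$, then it
annihilates this module, and by~\eqref{onto} it annihilates $\mathcal M$. This
means that $hI=PM_{r,d}$. The converse follows from (1)$\implies$(4).
\end{proof}

\subsection*{Optimality of the order}
Order one suffices for $r\le2$. For larger $r$, the bound $r-1$ cannot be
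improved in any characteristic, even for two diagonalizable matrices. The
spurious eigenvector below is a toric residue, compare~\cite{CD}.

\begin{Th}\label{sharp}
Let $r\ge3$, $m=2$, and let $W$ be the diagonal. Put
$$c=r^2-r-1,\quad p=(r-1)^2,\quad n=rp,\quad k_1=n-c,\quad k_2=r.$$
There are diagonalizable $A_1,A_2\in M_n(K)$ for which Property~\textup{(1)} of
Theorem~\ref{main} fails, but Property~\textup{(3)} holds for every
$1\le d\le r-2$.
\end{Th}

\begin{proof}
Note that $n\ge2c$. Let $A_1$ be diagonalizable with $c$ double eigenvalues, the
others being simple. Let $A_2$ have $r$ eigenspaces of dimension $p$. The pairs
$(V_1,V_2)$ of invariant subspaces of dimensions $k_1,k_2$ form a variety of
dimension at most
$$D=c+r(p-1)=rc-1.$$
For each pair, the condition $gV_2\subseteq V_1$ has codimension $rc$ in
$GL_n(K)$. So (1) fails after a generic conjugation of $A_2$.

Applying a suitable linear form to the last factor lowers the order in (3) by
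one. We may therefore assume that $d=r-2$.

Choose an eigen-covector $u_a$ for each double eigenvalue of $A_1$, and an
eigenvector $v_b$ for each eigenvalue of $A_2$. These choices are parametrized by
the $D$-dimensional variety $\Theta=(\PP^1)^c\times(\PP^{p-1})^r$. They give
invariant subspaces $V_1=\bigcap\ker u_a$ and $V_2=\langle v_1,\dots,v_r\rangle$.
The Pl\"ucker tensor $\omega$ of this pair is multilinear in the $u_a$ and $v_b$,
and defines the Segre embedding of $\Theta$. All these tensors lie in one common
eigenspace of $\cA$.

The $D+1$ forms $u_av_b$ have no common zero on $\Theta$. Let $\mathcal C$ be
their exact Koszul complex, twisted by $\cO(d,\dots,d)$. Since $d-r=-2$ and
$d-c=-p$, its last term $\mathcal C_{D+1}$ is the canonical bundle.

We claim that $H^j(\mathcal C_j)=0$ for $1\le j\le D$. A summand of
$\mathcal C_j$ is the canonical bundle twisted by the degrees of $D+1-j$ of the
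forms. Suppose these involve $c'\ge1$ of the $u_a$ and $r'\ge1$ of the $v_b$. By
the K\"unneth formula, the summand can have cohomology only in degree
$D-c'-r'(p-1)$. If this degree is $j$, then
$$c'+r'(p-1)+1=D+1-j\le r'c'.$$
On the other hand,
$$(r'-1)c'-r'(p-1)-1\le(r'-1)c-r'(p-1)-1=(r'-r)(r-1)\le0.$$
So equality holds throughout. This forces $r'=r$, $c'=c$ and $j=0$, proving the
claim.

Split $\mathcal C$ into short exact sequences. By the claim, the connecting maps
compose to a surjection
$$\eta:H^0(\cO(d,\dots,d))\to H^D(\mathcal C_{D+1})=K,$$
which vanishes on all multiples of the $u_av_b$. Write $\eta$ as a linear
combination of evaluations. The same combination of the tensors
$\omega^{\otimes d}$ is a nonzero common eigenvector $\xi\in\Pi_d$.

Finally, let $\ell\in L_r^\bot$. For unrestricted $u_a\in E^*$ and $v_b\in E$,
the polynomial $\ell(\omega)$ vanishes whenever all $u_av_b$ do. The entries of a
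product of two generic matrices generate a radical ideal~\cite{DS}, so
$\ell(\omega)$ lies in the ideal of the $u_av_b$. Thus $\eta$ vanishes on its
multiples. This says that $\xi\in L_r\otimes\Omega^{\otimes(d-1)}$, whence
$\xi\in L_{r,d}$.
\end{proof}

\section{An open problem}
Theorem~\ref{ideal} describes a prime ideal as the annihilator of an explicit
module, but does not list its generators. For two subspaces of complementary
dimensions and $r=1$, Theorem~\ref{irred} provides the generator. Find generators
in general. We do not know them even for pairs of matrices with a common
eigenvector.

\end{document}
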